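\documentclass[nofootinbib,aps,11pt,onecolumn,showkeys,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Lie}{\pounds}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\mathsf{O}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ill-Posedness of the Unified Dark Sectors in Modified General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modified General Relativity (MGR) attributes dark matter and dark energy to a tensor $\Phi_{ab}$ built from a timelike line element field. Its extended Schwarzschild black hole was recently argued to be unstable because a coupling in the polar sector grows with distance. We prove stronger statements that need no symmetry and no particular background. For the modified Einstein equation in vacuum, every solution with $\Phi_{ab}\not\equiv0$ has an ill-posed linearized Cauchy problem: waves of frequency $\omega$ grow at a rate proportional to $\sqrt\omega$. The remaining solutions are Ricci-flat and stationary, and the asymptotically flat ones are exponentially unstable for both signs of the line element field. On the Schwarzschild exterior the polar sector is always unstable, and the axial sector is unstable for one sign. If the constraints of MGR are also imposed, any vacuum solution that is stationary, spherically symmetric or asymptotically flat has zero curvature, and localized gravitational waves are obstructed at second order. The extended Schwarzschild metric solves neither version of the theory.

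\vspace{0.4cm}
\noindent\textbf{Keywords:} Modified General Relativity, Dark matter, Dark energy, Black hole stability, Cauchy problem, Strong coupling problem
\end{abstract}
\maketitle

\section{Introduction}

Dark matter (DM) and dark energy (DE) are known only through their gravitational effects. This has long encouraged attempts to replace them by a change in the law of gravity \cite{Milgrom,Clifton}. Any such proposal must pass a basic test before it is compared with data: small changes in the initial state must have controlled consequences.

Modified General Relativity (MGR), introduced by Nash \cite{Nash19,Nash23}, adds to the Einstein equation a tensor $\Phi_{ab}$ constructed from a line element field $(X,-X)$. This one tensor is meant to supply both dark sectors. Its galactic phenomenology rests on an extended Schwarzschild metric with a logarithmic and a linear term, which remains in use \cite{Nash26}.

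The only stability analysis of MGR known to us is that of Khodadi \cite{Khodadi}. It obtains a sourced Zerilli equation on the extended Schwarzschild metric, with a coupling that grows like $r^{5/2}$, and interprets this as an infrared instability and a strong coupling problem. It finds the axial sector stable, traces the pathology to the lack of asymptotic flatness, and suggests flat or de Sitter asymptotics as a cure. That argument concerns the radial growth of a coefficient on one background. It does not exhibit a perturbation that grows in time, and it takes for granted that the background solves the field equations.

Here we prove that the pathology is real and far more general. Wherever the dark sector is present in vacuum, the modified Einstein equation has perturbations with unbounded growth rates. Where it is absent, asymptotically flat solutions are still exponentially unstable. Imposing the constraints of MGR replaces these instabilities by a nonlinear rigidity that excludes even the Schwarzschild solution.

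The tools are classical. We use asymptotic solutions in the manner of Lax \cite{Lax}, with the fractional powers that arise when a system with multiple characteristics violates the Levi condition \cite{FS,IP}. Weak hyperbolicity has been studied in other theories of gravity \cite{PR}, and the infrared modes resemble the instabilities of first-order viscous fluids \cite{HL}. The application of these ideas to MGR appears to be new.

The paper is organized as follows. Sec.~\ref{review} rewrites the field equations and examines the black hole backgrounds. Sec.~\ref{pert} gives master equations for perturbations of an arbitrary vacuum solution. Sec.~\ref{uv} proves the ultraviolet instability, which is our main result. Sec.~\ref{ir} treats the infrared instability of the polar and axial sectors. Sec.~\ref{cons} includes the constraints, and Sec.~\ref{con} discusses remedies and limitations. Two appendices contain the longer calculations.

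\section{Review of Field Equations and Black Hole Solutions in MGR}\label{review}

We use signature $(-,+,+,+)$ and units $G=c=1$. Spacetime is connected and four-dimensional, and all fields are smooth. The line element field is $X^a=fu^a$, where $u^a$ is a future-directed unit timelike vector and $f$ vanishes nowhere. The two members of the pair $(X,-X)$ correspond to the two signs of $f$.

\subsection{Field equations}

In vacuum the modified Einstein equation is
\begin{equation}\label{mee}
G_{ab}+\Phi_{ab}=0,\qquad
\Phi_{ab}=\nabla_{(a}X_{b)}+u^c\left(u_a\nabla_bX_c+u_b\nabla_aX_c\right).
\end{equation}
This is the form of $\Phi_{ab}$ used in the calculations of Refs.~\cite{Nash23,Khodadi}. Its trace is $\Phi=R$. Nash also imposes the constraints (Eqs.~(6) and (12) of Ref.~\cite{Nash23})
\begin{equation}\label{constr}
\nabla_a(u^au^b)=0,\qquad \nabla_af=\Phi\,u_a .
\end{equation}
They are not enforced in the construction of the black hole metric, and the static vector $u^a$ of Ref.~\cite{Khodadi} violates the first of them. We therefore study both readings of the theory. Until Sec.~\ref{cons}, a \emph{solution} means a solution of Eq.~(\ref{mee}) alone.

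Since $u^c\nabla_bX_c=-\nabla_bf$, we have
\begin{equation}\label{phi}
\Phi_{ab}=f\nabla_{(a}u_{b)}-u_{(a}\nabla_{b)}f=f^2\,\nabla_{(a}Y_{b)},\qquad Y^a\equiv u^a/f .
\end{equation}
The field equation thus becomes
\begin{equation}\label{sol}
\boxed{\ \tfrac12\Lie_Yg_{ab}=\psi\,G_{ab},\qquad \psi\equiv Y^aY_a=-f^{-2}<0\ }
\end{equation}
In particular, $\Phi_{ab}\equiv0$ exactly when the metric is Ricci-flat and $Y$ is a Killing vector.

Let $\mathcal U$ be the open set of points at which $R_{ab}k^ak^b\neq0$ for some null vector $k$. On a connected open set disjoint from $\mathcal U$ we have $G_{ab}=-\Lambda g_{ab}$, with $\Lambda$ constant. Suppose $\Lambda\ne0$. Then $\Lie_Yg_{ab}=2\alpha g_{ab}$ with $\alpha=-\Lambda\psi\neq0$, and $Y(\psi)=2\alpha\psi$ gives $Y(\alpha)=2\alpha^2$. The conformal identity $\Lie_YR_{ab}=-2\nabla_a\nabla_b\alpha-g_{ab}\Box\alpha$ gives $\nabla_a\nabla_b\alpha=-\frac13\Lambda\alpha g_{ab}$. For $N=\nabla_a\alpha\nabla^a\alpha$, this Hessian and the Lie derivative give, respectively,
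\begin{equation}
Y(N)=-\tfrac43\Lambda\alpha^3,\qquad Y(N)=-2\alpha N+2\nabla^a\alpha\nabla_a(2\alpha^2)=6\alpha N .
\end{equation}
Hence $N=-\frac29\Lambda\alpha^2$, and so $Y(N)=-\frac89\Lambda\alpha^3$, which is a contradiction.

\medskip\noindent\textbf{Result 1.} \emph{For every solution, $\mathcal U$ is dense in the set where $\Phi_{ab}\neq0$. No Einstein metric with $\Lambda\neq0$ is a solution.}

\subsection{Black hole backgrounds}

\textbf{The extended Schwarzschild metric.} This is
\begin{equation}\label{ext}
ds^2=-F\,dt^2+\frac{dr^2}{F}+r^2d\Omega^2,\qquad F=1-\frac{2M}{r}+2b\ln r-a_0r ,
\end{equation}
with $M\ne0$ and $(a_0,b)\neq(0,0)$. Its Einstein tensor has eigenvalues
\begin{equation}
G^t{}_t=G^r{}_r=p_1=\frac{2(b+b\ln r-a_0r)}{r^2},\qquad G^\theta{}_\theta=p_2=\frac{b-a_0r}{r^2}.
\end{equation}
Suppose that some $Y$, possibly time dependent and not symmetric, solves Eq.~(\ref{sol}) on an open set made of complete spheres. Shrink the set so that $Fp_2\neq0$. The equation is linear in the pair $(Y,\psi)$, so we may average it over rotations. This gives a pair $(\bar Y,\bar\psi)$ with $\bar\psi<0$ and $\bar Y=A\,\partial_t+B\,\partial_x$, where $dx=dr/F$. The components of the averaged equation are
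\begin{equation}
\partial_tA+\tfrac12F'B=\partial_xB+\tfrac12F'B=\bar\psi p_1,\qquad \partial_tB=\partial_xA,\qquad FB/r=\bar\psi p_2 .
\end{equation}
Therefore $B\neq0$ and
\begin{equation}
\partial_tA=\partial_xB=WB,\qquad W(r)=\frac{Fp_1}{rp_2}-\frac{F'}2 .
\end{equation}
It follows that $B=T(t)\exp\int W dx$ and $\partial_t^2B=\partial_x^2B$, so $FW'+W^2$ is constant on an interval. This function is meromorphic for $\operatorname{Re}r>0$, and must then be constant everywhere. But as $r\to0$ it behaves as $16M^2r^{-4}\ln^2r$ if $b\neq0$, and as $5M^2r^{-4}$ if $b=0$. No such $Y$ exists.\footnote{The construction in Ref.~\cite{Nash23} uses an approximate component $X_\theta\propto\tan\theta$ for small $\theta$, which is singular at the equator.}

\textbf{Killing horizons.} Let a Killing vector $K$ with $\Lie_KX=0$ generate a horizon with surface gravity $\kappa$. There $\nabla_a(K\cdot K)=-2\kappa K_a$, and the Raychaudhuri equation gives $G_{ab}K^aK^b=0$. Since $[K,Y]=0$, Eq.~(\ref{sol}) yields
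\begin{equation}
-2\kappa\,Y\cdot K=Y(K\cdot K)=2\psi\,G_{ab}K^aK^b=0 .
\end{equation}
A timelike vector is never orthogonal to a null one, so $\kappa=0$.

\textbf{Trapped surfaces.} Here we use an argument of Mars and Senovilla \cite{MS}. The rate of change of the area of a closed trapped surface $S$ along the timelike field $Y$ is nonzero. By Eq.~(\ref{sol}) this rate equals $\int_S\psi\tr_SG$. Hence $G_{ab}$ cannot vanish everywhere on $S$.

\medskip\noindent\textbf{Result 2.} \emph{The metric (\ref{ext}) is not a solution on any region made of complete spheres. No solution has a nondegenerate Killing horizon on which $X$ is regular and invariant. Every closed trapped surface in a solution contains points where $\Phi_{ab}\neq0$.}

\medskip
A stability analysis should therefore not be tied to the metric (\ref{ext}). From now on the background is an arbitrary solution.

\section{Perturbation Analysis}\label{pert}

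\subsection{Perturbing the field equations}

Set $h_{ab}=\delta g_{ab}$ and $\xi^a=\delta Y^a$. This includes all perturbations of $f$ and $u^a$. Define
\begin{equation}
P_{ab}=\nabla_{(a}\xi_{b)}+\tfrac12\Lie_Yh_{ab},\qquad \delta\psi=2Y^a\xi_a+h_{ab}Y^aY^b .
\end{equation}
The linearization of $G_{ab}+\Phi_{ab}$ about a solution is
\begin{equation}\label{lin}
\Eq_{ab}(h,\xi)=\delta G_{ab}-\psi^{-1}P_{ab}+\psi^{-1}G_{ab}\,\delta\psi .
\end{equation}
The term $\Lie_Yh_{ab}$ is present for either parity. Thus $\delta\Phi_{ab}$ does not vanish in the axial sector, contrary to the argument of Ref.~\cite{Khodadi}.

We write $\Op_j(\cdot)$ for a linear differential expression of order at most $j$, with smooth coefficients built from the background. A star, $\Op^*_j$, indicates that it vanishes identically when $\Phi_{ab}\equiv0$. With $\bar h_{ab}=h_{ab}-\frac12g_{ab}\tr h$ and $C_b=\nabla^a\bar h_{ab}$,
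\begin{equation}
\delta G_{ab}=-\tfrac12\Box\bar h_{ab}+\nabla_{(a}C_{b)}-\tfrac12g_{ab}\nabla^cC_c+\Op_0(h).
\end{equation}

\subsection{Master equations}

Introduce an independent scalar $\vartheta$, which will represent $\delta(\nabla_aY^a)$, and put
\begin{equation}
Z=\vartheta-\nabla_a\xi^a-\tfrac12Y(\tr h),\qquad w_a=\psi^{-1}\nabla_a\psi .
\end{equation}
The master equations are
\begin{align}
0&=\Eq_{ab}-\nabla_{(a}C_{b)}+\tfrac12g_{ab}\nabla^cC_c=-\tfrac12\Box\bar h_{ab}+\Op_1(h,\xi),\label{mA}\\
\Box\xi_b+\nabla_b\vartheta&=2w^aP_{ab}+2G_{ab}\nabla^a\delta\psi+\mathcal R_b,\label{mB}\\
\Box\vartheta&=G^{ab}\nabla_a\nabla_b\delta\psi+\tfrac12Y(\psi^{-1}\vartheta)+\psi^{-1}P_{ab}\nabla^a\nabla^b\psi+\mathcal S .\label{mC}
\end{align}
The remainders $\mathcal R_b=\Op^*_0(\xi)+\Op^*_1(h)$ and $\mathcal S=\Op^*_1(\xi)+\Op^*_2(h)$ are fixed in Appendix~\ref{appA}. We show there that a solution of $\Eq_{ab}=0$ with $C=Z=0$ satisfies these equations, and that they imply
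\begin{equation}\label{prop}
\Box(C,Z)=\Op_1(C,Z).
\end{equation}
When $C=0$, Eq.~(\ref{mA}) is the full linearized equation $\Eq_{ab}=0$.

If $\Phi_{ab}\equiv0$, the master equations are ordinary wave equations with first-order couplings. Otherwise Eq.~(\ref{mC}) contains \emph{second} derivatives of $\xi$, while $\xi$ is driven by $\nabla\vartheta$. This feedback causes the instability of the next section.

\section{Ultraviolet Instability}\label{uv}

\subsection{Criterion for well-posedness}

Let $\Sigma$ be a spacelike hypersurface through a point $p$. Let $\Omega=J^-(p')\cap J^+(\Sigma)$, where $p'$ is close to $p$ and to the future of $\Sigma$. To exclude gauge artifacts we measure the comoving perturbation of the scalar $\Phi$,
\begin{equation}
\Delta\Phi=\delta\Phi-\zeta^a\nabla_a\Phi,\qquad \Lie_\zeta Y=\xi,\qquad \zeta|_\Sigma=0 .
\end{equation}
Here $\zeta$ is found by solving a linear ordinary differential equation along $Y$. The quantity $\Delta\Phi$ is invariant under all gauge transformations that vanish on $\Sigma$.

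Well-posedness in the sense of Hadamard requires constants $c_0$ and $N$ such that, for all smooth $(h,\xi)$,
\begin{equation}\label{est}
\sup_\Omega|\Delta\Phi|\le c_0\sum_{m\le N}\Big(\sup_{\Omega\cap\Sigma}|\nabla^m(h,\xi)|+\sup_\Omega|\nabla^m\Eq(h,\xi)|\Big).
\end{equation}
The norms refer to any auxiliary Riemannian metric. This is a weak requirement, since it allows the loss of any finite number of derivatives. We show that it fails at every $p\in\mathcal U$. All operators are real, so we may use complex perturbations.

\subsection{Growing modes}

Choose a real solution $\varphi$ of the eikonal equation near $p$, such that $k^a=\nabla^a\varphi$ is future-directed and null and $G_{kk}\equiv G_{ab}k^ak^b\neq0$. Define smooth complex functions $q$ and $\chi$ by
\begin{equation}\label{q}
q^2=\tfrac i2\,G_{kk}\,(Y\cdot k),\quad \operatorname{Im}q<0,\qquad k\cdot\nabla\chi=q,\quad\chi|_\Sigma=0 .
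\end{equation}
Since $Y\cdot k\neq0$, $q$ vanishes nowhere. For small $\eps>0$ put $E=\exp(i\eps^{-2}\varphi+i\eps^{-1}\chi)$. Then $|E|=e^{\rho/\eps}$, where
\begin{equation}\label{rho}
\rho|_\Sigma=0,\qquad k\cdot\nabla\rho=\tfrac12\sqrt{|G_{kk}\,Y\cdot k|}>0 .
\end{equation}
As operators on amplitudes,
\begin{align}
E^{-1}\nabla_aE&=i\eps^{-2}k_a+i\eps^{-1}\nabla_a\chi+\nabla_a,\\
E^{-1}\Box E&=-2q\,\eps^{-3}+\eps^{-2}\left(2ik\cdot\nabla+i\Box\varphi-\nabla\chi\cdot\nabla\chi\right)+O(\eps^{-1}).\label{boxE}
\end{align}

We seek a formal series
\begin{equation}\label{series}
(\vartheta,\xi,h)=E\sum_{j\ge0}\eps^j\left(\vartheta_j,\ \eps\,\xi_j,\ \eps^2h_j\right).
\end{equation}
Let $[m]$ denote a linear differential expression in amplitudes of index at most $m$, with $[m]=0$ for $m<0$. Collect the coefficients of $\eps^{j-1}$ in Eq.~(\ref{mA}), of $\eps^{j-2}$ in Eq.~(\ref{mB}), and of $\eps^{j-3}$ in Eq.~(\ref{mC}). This gives
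\begin{align}
q\,h_j&=L_1\xi_j+[j-1],\label{r1}\\
-2q\,\xi_j+ik\,\vartheta_j+2ik\cdot\nabla\xi_{j-1}&=L_2(\vartheta_{j-1},\xi_{j-1})+[j-2],\label{r2}\\
-2q\,\vartheta_j+2G_{kk}\,Y\cdot\xi_j+2ik\cdot\nabla\vartheta_{j-1}&=L_3(\vartheta_{j-1},\xi_{j-1},h_{j-1})+[j-2].\label{r3}
\end{align}
The linear maps $L_i$ are independent of $j$ and contain no derivatives. Indeed, in $E^{-1}\nabla E$ a derivative reaches the amplitude only two powers of $\eps$ after the leading term.

Eqs.~(\ref{r1}) and (\ref{r2}) determine $\xi_j$ and $h_j$ from $\vartheta_j$ and earlier amplitudes. In particular, $\xi_{j-1}=(i/2q)k\,\vartheta_{j-1}+[j-2]$. Substituting into Eq.~(\ref{r3}) gives
\begin{equation}
\Big(\frac{iG_{kk}Y\cdot k}{q}-2q\Big)\vartheta_j+\Big(2i-\frac{G_{kk}Y\cdot k}{q^2}\Big)k\cdot\nabla\vartheta_{j-1}+\beta\,\vartheta_{j-1}=[j-2],
\end{equation}
with a smooth function $\beta$. By Eq.~(\ref{q}) the first bracket vanishes and the second equals $4i$. We are left with the transport equations
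\begin{equation}
4i\,k\cdot\nabla\vartheta_j+\beta\,\vartheta_j=[j-1],\qquad j\geq0 .
\end{equation}
They can be solved successively along the rays, on one fixed neighborhood of $p$. Taking $\vartheta_0=1$ on $\Sigma$ makes $\vartheta_0$ nowhere zero.

It remains to check the gauge condition. The pair $(C,Z)$ is $E$ times a formal Laurent series, and it obeys Eq.~(\ref{prop}). The left side of that equation multiplies the leading coefficient by $-2q\eps^{-3}$, whereas the right side contributes at most $\eps^{-2}$. As $q\ne0$, there can be no leading coefficient. Hence $C=Z=0$, and therefore $\Eq_{ab}=0$, to all orders.

\subsection{Failure of continuous dependence}

Truncate the series (\ref{series}) at $j=J=2N+2$, and let $\rho_*=\max_\Omega\rho>0$. The error satisfies $|\nabla^m\Eq|=O(\eps^{J-1-2m})\,e^{\rho/\eps}$, and $|E|=1$ on $\Sigma$. The right side of Eq.~(\ref{est}) is therefore
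\begin{equation}\label{rhs}
O(\eps^{1-2N})+O(\eps)\,e^{\rho_*/\eps}.
\end{equation}
On the other hand, $\Phi=-\psi^{-1}\nabla_aY^a$ gives $\delta\Phi=-\psi^{-1}E\,[\vartheta_0+O(\eps)]$. The flow lines of $Y$ stay in $\Omega$ when followed back to $\Sigma$, so $\sup_\Omega|\zeta|=O(\sup_\Omega|\xi|)=O(\eps)e^{\rho_*/\eps}$. At a point where $\rho=\rho_*$ we obtain $|\Delta\Phi|\ge c_1e^{\rho_*/\eps}$, with $c_1>0$ independent of small $\eps$. This exceeds any fixed multiple of (\ref{rhs}) as $\eps\to0$. The same argument applies if $\Omega$ is any small lens-shaped region.

To read off the growth rate, write $\eps^{-2}k^a=\omega\ell^a$ with $u\cdot\ell=-1$. Then $\omega$ is the frequency seen by the observer $u$. By Eq.~(\ref{rho}), the exponent $\rho/\eps$ increases along the ray, per unit time of that observer, at the rate
\begin{equation}\label{rate}
\boxed{\ \Gamma=\frac12\sqrt{\frac{\omega\,|R_{ab}\ell^a\ell^b|}{|f|}}\ }
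\end{equation}
Combining this with Results 1 and 2 gives our main statement.

\medskip\noindent\textbf{Result 3.} \emph{For any solution of Eq.~(\ref{mee}) and any $p\in\mathcal U$, the estimate (\ref{est}) fails for every $N$, every spacelike $\Sigma$ through $p$, and all sufficiently small $\Omega$. The linearized Cauchy problem is thus ill-posed on an open dense subset of the region where $\Phi_{ab}\neq0$. In particular, it is ill-posed for every solution that contains a closed trapped surface.}

\medskip
Such backgrounds exist. For example, a spatially flat Robertson--Walker metric with comoving $u$ solves Eq.~(\ref{mee}) when $\dot f=-3H^2$ and $2\dot H=fH-3H^2$. Here $R_{ab}\ell^a\ell^b=-2\dot H$, so $\Gamma=\sqrt{\omega|\dot H|/(2|f|)}$.

On a spherically symmetric background $\Delta\Phi$ belongs to the polar sector. This supports the identification of that sector in Ref.~\cite{Khodadi}. The instability, however, is local, and it is fastest at short wavelengths.

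\section{Polar and Axial Perturbations in the Infrared}\label{ir}

Only the solutions with $\Phi_{ab}\equiv0$ escape Result 3. They are Ricci-flat, with a timelike Killing vector $Y$. We call such a solution asymptotically flat if it has an end with coordinates $(t,\mathbf x)$ in which $Y=\mu^{-1}\partial_t$, and $g_{ab}-\eta_{ab}$ tends to zero with all derivatives as $|\mathbf x|\to\infty$. The constant $\mu\neq0$ is the limit of $f$. The main example is the Schwarzschild exterior, with $f=\mu(1-2M/r)^{-1/2}$. On all these backgrounds $\delta G_{ab}$ is gauge invariant.

\subsection{Flat background}

For $g=\eta$, Eq.~(\ref{lin}) reads $\Eq_{ab}=\delta G_{ab}+\frac\mu2\partial_th_{ab}+\mu^2\partial_{(a}\xi_{b)}$.

\textbf{Case 1: Scalar modes.} For $h_{ab}=\phi\,\eta_{ab}$ we have $\delta G_{ab}=-\partial_a\partial_b\phi+\eta_{ab}\Box\phi$. With $\xi_a=\mu^{-2}\partial_a\phi$, all the equations reduce to
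\begin{equation}\label{scal}
\partial_t^2\phi-\tfrac\mu2\,\partial_t\phi-\nabla^2\phi=0,\qquad\text{and}\qquad \delta R=\tfrac32\mu\,\partial_t\phi .
\end{equation}

\textbf{Case 2: Tensor modes.} For transverse traceless $h_{ij}$ and $\xi=0$,
\begin{equation}\label{tens}
\partial_t^2h_{ij}+\mu\,\partial_th_{ij}-\nabla^2h_{ij}=0,\qquad\text{and}\qquad\delta G_{ij}=-\tfrac\mu2\,\partial_th_{ij}.
\end{equation}
Localized tensor modes can be built from a scalar $\phi$ that obeys the same wave equation. With the operators $\mathsf a=\mathbf e_z\times\nabla$ and $\mathsf b=\nabla\times\mathsf a$, both
\begin{equation}
h^{\rm ax}_{ij}=\mathsf a_{(i}\mathsf b_{j)}\phi,\qquad h^{\rm pol}_{ij}=(\mathsf b_i\mathsf b_j-\nabla^2\mathsf a_i\mathsf a_j)\phi
\end{equation}
are transverse and traceless. If $\phi$ is radial, they are axisymmetric about the $z$ axis, and respectively odd and even under $y\to-y$.

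The friction terms in Eqs.~(\ref{scal}) and (\ref{tens}) have opposite signs. One family is therefore always amplified, and obeys $\partial_t^2\phi-\gamma_*\partial_t\phi-\nabla^2\phi=0$ with
\begin{equation}
\boxed{\ \gamma_*=\mu/2\quad(\mu>0,\ \text{scalar}),\qquad\gamma_*=|\mu|\quad(\mu<0,\ \text{tensor})\ }
\end{equation}
Take $\phi=0$ and $\partial_t\phi=\phi_1$ at $t=0$, where $\phi_1$ is a smooth radial bump with compact support and positive integral. For $|\mathbf k|<\gamma_*/2$ and $t\ge0$,
\begin{equation}
|\partial_t\hat\phi|=|\hat\phi_1|\,\frac{s_+e^{s_+t}-s_-e^{s_-t}}{s_+-s_-}\ge|\hat\phi_1|\,e^{s_+t},\qquad s_\pm=\frac{\gamma_*\pm\sqrt{\gamma_*^2-4|\mathbf k|^2}}2 .
\end{equation}
Since $s_+\to\gamma_*$ as $\mathbf k\to0$, Plancherel's theorem gives, for each $\gamma<\gamma_*$, a constant $c_\gamma>0$ with
\begin{equation}\label{flatgrow}
\|\delta G(t)\|_{L^2}\ge c_\gamma e^{\gamma t},\qquad t\geq0 .
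\end{equation}
The tensor modes already satisfy $C=0$. The scalar mode is brought to this gauge by a generator that solves a wave equation with source $-C_b$ and zero initial data. This preserves its symmetry, its compact spatial support and $\delta G_{ab}$.

\subsection{Curved background}

Appendix~\ref{appB} shows that when $\Phi_{ab}\equiv0$, solutions of $\Eq_{ab}=0$ in the gauge $C=0$ are parametrized by \emph{free} initial data. They propagate within the light cone and depend continuously on the data and on the background.

Take the free data of one of the flat packets above, move them a distance $d$ along the $z$ axis, and evolve them on the curved background. Fix a time $T$. In coordinates centered on the packet, the background converges smoothly to the flat one on compact sets as $d\to\infty$. The solution on $0\le t\le T$ therefore converges to the flat solution. For $d$ large enough, Eq.~(\ref{flatgrow}) gives
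\begin{equation}\label{curvgrow}
\|\delta G(T)\|_{L^2}\ge\tfrac12c_\gamma e^{\gamma T}.
\end{equation}
Every Sobolev norm of the free data is independent of $d$ and $T$.

On the Schwarzschild exterior we can turn this family into single growing solutions. Fix $r_0>2M$. Let $\mathfrak D$ be the Fr\'echet space of axisymmetric free data that lie in every Sobolev space, are supported in $r\geq r_0$, and have a fixed parity under $y\to-y$. Even data generate polar perturbations, and odd data generate axial ones.

At any finite $t$ the solution is supported a positive distance from the horizon, where the coefficients and all their derivatives are bounded. No boundary condition at the horizon is needed, and the map from $\mathfrak D$ to $\delta G(t)\in L^2(r\geq r_0)$ is continuous. Suppose that $\mathfrak D$ contains the translated packets. They form a bounded set, and by Eq.~(\ref{curvgrow}) the maps $e^{-\gamma n}\delta G(n)$, $n\in\mathbb N$, are not uniformly bounded on it for any $\gamma<\gamma_*$. By the Banach--Steinhaus theorem \cite{Rudin}, these maps are then unbounded in $n$ at each point of a residual subset of $\mathfrak D$. Intersecting these subsets along a sequence $\gamma\to\gamma_*$ gives the following.

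\medskip\noindent\textbf{Result 4.} \emph{On every asymptotically flat solution with $\Phi_{ab}\equiv0$, and for each $\gamma<\gamma_*$, compactly supported data of fixed size achieve the amplification (\ref{curvgrow}) for arbitrarily large $T$. On the Schwarzschild exterior, generic data in $\mathfrak D$ satisfy}
\begin{equation}
\limsup_{t\to\infty}\,t^{-1}\ln\|\delta G(t)\|_{L^2}\ge\gamma_* .
\end{equation}
\emph{This holds in the polar sector for both signs of $\mu$, and in the axial sector for $\mu<0$.}

\section{Constraints and Strong Coupling}\label{cons}

One may hope that the constraints (\ref{constr}) remove the unstable modes. We now impose them on the full nonlinear equations.\footnote{Ref.~\cite{Nash19} has $3\nabla_af=\Phi u_a$ instead. The first constraint gives $\Phi=-u^a\nabla_af$, so this version forces $\Phi=0$ and constant $f$. Only Case 1 below then occurs.}

The first constraint says that $u$ is geodesic and has no expansion. Thus $\nabla_au_b=\sigma_{ab}+\varpi_{ab}$, with shear $\sigma_{ab}$ and vorticity $\varpi_{ab}$. Write $\sigma^2=\sigma_{ab}\sigma^{ab}$ and $\varpi^2=\varpi_{ab}\varpi^{ab}$, and let a dot denote $u^a\nabla_a$. By Eq.~(\ref{phi}) and the second constraint,
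\begin{equation}\label{fluid}
G_{ab}=\Phi\,u_au_b-f\sigma_{ab},\qquad R_{ab}u^au^b=\tfrac12\Phi .
\end{equation}
The Raychaudhuri equation and the identity $u^b\nabla^aG_{ab}=0$ give
\begin{equation}\label{ray}
\Phi=2(\varpi^2-\sigma^2),\qquad\dot\Phi=f\sigma^2 .
\end{equation}
The exterior derivative of $df=\Phi u$ is $d\Phi\wedge u+\Phi\,du=0$. Since $u$ is geodesic, contraction with $u$ gives $d\Phi=-\dot\Phi\,u$. Hence
\begin{equation}\label{dphi}
d\Phi=-f\sigma^2u,\qquad\Phi\,\varpi_{ab}=0 .
\end{equation}
With Eq.~(\ref{ray}), this yields $\Phi\sigma^2=-\frac12\Phi^2$ and $d(\Phi^2)=f\Phi^2u$. Along any curve the latter is a linear homogeneous equation for $\Phi^2$. So $\Phi$ vanishes either everywhere or nowhere.

\textbf{Case 1: $\Phi\equiv0$.} Eq.~(\ref{ray}) gives $\sigma_{ab}=0$ and then $\varpi_{ab}=0$. The vector $u$ is parallel, and $G_{ab}=0$. Spacetime is locally the product of a line and a Ricci-flat three-manifold, and is therefore flat.

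\textbf{Case 2: $\Phi\neq0$.} Now $\varpi_{ab}=0$, and
\begin{equation}\label{R}
\boxed{\ R=\Phi=-2\sigma^2<0,\qquad\nabla_aR=\tfrac12fR\,u_a\ }
\end{equation}
The scalar curvature has a nonzero timelike gradient at every point. This has three consequences.

First, no open set has a timelike Killing vector, since it would be orthogonal to $\nabla R$.

Second, $R$ is strictly monotonic on every causal curve, and cannot tend to zero at both ends. This excludes asymptotic flatness, by which we mean here only that the vacuum region contains a causal curve, such as a light ray from past to future null infinity, along which $R\to0$ in both directions.

Third, no open set is spherically symmetric. If one were, $u\propto\nabla R$ would be invariant. Since $du=0$, we could write $ds^2=-d\tau^2+a^2dx^2+r^2d\Omega^2$ with $u=\partial_\tau$. The extrinsic curvature of the slices is $\sigma_{ab}$, with eigenvalues $(-2\varsigma,\varsigma,\varsigma)$. By Eq.~(\ref{R}), $\varsigma$ is nonzero and constant on each slice. The momentum constraint $\partial_x\varsigma+3\varsigma\,\partial_xr/r=0$ gives $\partial_xr=0$, so ${}^{(3)}R=2/r^2>0$. But the Hamiltonian constraint gives ${}^{(3)}R=\sigma^2+2\Phi=-3\sigma^2<0$.

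\medskip\noindent\textbf{Result 5.} \emph{A connected vacuum solution of Eqs.~(\ref{mee}) and (\ref{constr}) is either flat or obeys Eq.~(\ref{R}) everywhere. It is flat if it is asymptotically flat, or if it is stationary, spherically symmetric or Ricci-flat on some open set.}

\medskip
The constrained theory thus contains neither the Schwarzschild nor the Kerr geometry, and the vacuum outside an isolated star has no curvature.

This rigidity gives the strong coupling problem a precise form. The tensor waves (\ref{tens}) also satisfy the linearized constraints, because they have $h_{0a}=0$, $\tr h=0$ and $\delta u^a=\delta f=0$. Suppose that such a wave is tangent to a smooth family of exact constrained solutions, with parameter $\eps$. In both cases above, $\Phi=-2\sigma^2$ and $d\Phi\wedge u=0$. Since $\sigma_{ij}=\frac\eps2\partial_th_{ij}+O(\eps^2)$, the terms of order $\eps^2$ require
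\begin{equation}
\partial_k\left(\partial_th_{ij}\,\partial_th_{ij}\right)=0 .
\end{equation}
If $\partial_th_{ij}$ decays at spatial infinity, it must vanish. No localized tensor wave of the linear theory approximates such a family, however small its amplitude. This is a linearization instability. Unlike the familiar one in general relativity \cite{BD}, it is a pointwise obstruction and does not rely on compact spatial sections.

\section{Discussion and Conclusion}\label{con}

We have shown that the pathology suggested in Ref.~\cite{Khodadi} is a property of the field equations, and does not depend on the choice of black hole metric. Without the constraints, a vacuum solution either has no dark sector or is ill-posed under perturbation. If it has none and is asymptotically flat, it is exponentially unstable. With the constraints, there is no stationary, spherical or asymptotically flat black hole to perturb.

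These results also bear on possible remedies.

1. \emph{Changing the asymptotics.} Result 3 is local, so no condition at infinity affects it. Result 4 applies to asymptotically flat solutions, and Result 1 excludes de Sitter space as a solution.

2. \emph{Adding a potential.} Suppose a term $V(f)g_{ab}$ is added to Eq.~(\ref{mee}). This adds a multiple of $h_{ab}$ to Eq.~(\ref{lin}), and a multiple of $g_{ab}$ to the coefficient of $\delta\psi$. Neither changes the orders of the remainders or the contraction $G_{kk}$. The proof in Sec.~\ref{uv} and the rate (\ref{rate}) therefore hold unchanged on $\mathcal U$.

3. \emph{Changing the definition of $\Phi_{ab}$.} The tensor is also written as $\frac12\Lie_Xg_{ab}+\Lie_X(u_au_b)$ \cite{Nash23}. This exceeds our expression by $2fu_{(a}\dot u_{b)}$, which vanishes under the constraints. Without them, even flat space is then ill-posed. Take $\xi=0$, $h_{0i}=N_i$ and $h_{ij}=2\partial_{(i}Q_{j)}$, with $N_i$ and $Q_i$ transverse, and put $V_i=N_i-\partial_tQ_i$. The equations become $\nabla^2V_i=-\mu\,\partial_tN_i$ and $\partial_tV_i=\mu\,\partial_tQ_i$. Modes $e^{st+i\mathbf k\cdot\mathbf x}$ obey $s^2+\mu s=|\mathbf k|^2$, which has a root growing like $|\mathbf k|$.

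The analysis has limits. It concerns vacuum regions, and Results 3 and 4 are statements about the linearized equations. If only some of the constraints (\ref{constr}) are kept, Results 1 and 2 still hold, but the unstable modes need not respect the retained constraints. We have not determined whether Case 2 of Sec.~\ref{cons} contains any solution.

In summary, the growth rate (\ref{rate}) is set by $R_{ab}\ell^a\ell^b$, the curvature that focuses light. The tensor $\Phi_{ab}$ cannot act as a lensing source in vacuum, as DM must, without making the linearized Cauchy problem of Eq.~(\ref{mee}) ill-posed. A viable version of MGR would need different field equations.

\appendix

\section{Derivation of the master equations}\label{appA}

We use
\begin{equation}
2\nabla^a\nabla_{(a}\xi_{b)}=\Box\xi_b+\nabla_b\nabla_a\xi^a+R_{ab}\xi^a,\qquad \nabla^ah_{ab}=C_b+\tfrac12\nabla_b\tr h .
\end{equation}
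The operator $\Lie_Y$ commutes with $\nabla$ and with contractions, up to lower-order terms that vanish when $Y$ is Killing. Hence
\begin{equation}\label{A1}
2\nabla^aP_{ab}=\Box\xi_b+\nabla_b(\vartheta-Z)+\Lie_YC_b+\Op^*_0(\xi)+\Op^*_1(h).
\end{equation}
The linearized Bianchi identity gives $\nabla^a\delta G_{ab}=\Op^*_1(h)$. The divergence of Eq.~(\ref{lin}) is therefore
\begin{equation}\label{A2}
-2\psi\nabla^a\Eq_{ab}=\Box\xi_b+\nabla_b(\vartheta-Z)+\Lie_YC_b-2w^aP_{ab}-2G_{ab}\nabla^a\delta\psi-\mathcal R_b .
\end{equation}
This identity defines $\mathcal R_b=\Op^*_0(\xi)+\Op^*_1(h)$.

Now assume Eqs.~(\ref{mA}) and (\ref{mB}). The first gives $2\nabla^a\Eq_{ab}=\Box C_b+R_{ab}C^a$, so Eq.~(\ref{A2}) becomes
\begin{equation}\label{A3}
\psi\left(\Box C_b+R_{ab}C^a\right)=\nabla_bZ-\Lie_YC_b .
\end{equation}
To find $\Box Z$ we need four relations. Commuting derivatives gives
\begin{equation}
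\Box Z=\Box\vartheta-\nabla^b\Box\xi_b-\tfrac12Y(\Box\tr h)+\Op^*_1(\xi)+\Op^*_2(h).
\end{equation}
The divergence of Eq.~(\ref{mB}) is
\begin{equation}
\nabla^b\Box\xi_b=-\Box\vartheta+2\nabla^b(w^aP_{ab})+2G^{ab}\nabla_a\nabla_b\delta\psi+\Op^*_1(\xi)+\Op^*_2(h).
\end{equation}
Eqs.~(\ref{A1}) and (\ref{mB}), with $\nabla_aw_b+w_aw_b=\psi^{-1}\nabla_a\nabla_b\psi$, give
\begin{equation}
2\nabla^b(w^aP_{ab})=2\psi^{-1}P_{ab}\nabla^a\nabla^b\psi-w^a\nabla_aZ+w^a\Lie_YC_a+\Op^*_1(h,\xi).
\end{equation}
Finally, the trace of Eq.~(\ref{mA}) is
\begin{equation}
\tfrac12\Box\tr h=\psi^{-1}(\vartheta-Z)+\Op^*_0(h,\xi).
\end{equation}
Together these yield
\begin{align}
\Box Z={}&2\Big[\Box\vartheta-G^{ab}\nabla_a\nabla_b\delta\psi-\tfrac12Y(\psi^{-1}\vartheta)-\psi^{-1}P_{ab}\nabla^a\nabla^b\psi-\mathcal S\Big]\nonumber\\
&+Y(\psi^{-1}Z)+w^a\nabla_aZ-w^a\Lie_YC_a ,\label{A4}
\end{align}
where $\mathcal S=\Op^*_1(\xi)+\Op^*_2(h)$ collects the remainders.

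Eq.~(\ref{mC}) sets the bracket to zero. Eqs.~(\ref{A3}) and (\ref{A4}) then form the system (\ref{prop}). Conversely, if $\Eq_{ab}=0$ and $C=Z=0$, then Eq.~(\ref{mA}) holds, and Eqs.~(\ref{A2}) and (\ref{A4}) give Eqs.~(\ref{mB}) and (\ref{mC}).

\section{Cauchy problem on Ricci-flat backgrounds}\label{appB}

When $\Phi_{ab}\equiv0$, the master equations have the form $\Box U=\Op_1(U)$ for $U=(h,\xi,\vartheta)$. Such a system has a unique smooth solution for given $U$ and $\nabla_nU$ on a spacelike slice $\Sigma$ with unit normal $n$. The solution propagates within the light cone and obeys energy estimates in every Sobolev norm \cite{Ringstrom}. Applied to the difference of two solutions, these estimates give continuous dependence on the data and on the coefficients.

The free data are $h_{ab}$, the tangential part of $\nabla_n\bar h_{ab}$, and $\xi_a$. Write $\nabla_a=-n_a\nabla_n+(\text{tangential})$. The remaining data follow in four steps.
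\begin{enumerate}
\item The condition $C_b=0$ fixes $n^a\nabla_n\bar h_{ab}$.
\item The condition $n^a\Eq_{ab}=0$ fixes $v_b=\nabla_n\xi_b$. Indeed, $n^a\delta G_{ab}$ contains no second normal derivatives, and $v$ enters through the invertible map $v_b\mapsto v_b-n_bn^av_a$.
\item The condition $Z=0$ fixes $\vartheta$.
\item The condition $\nabla_nZ=0$ fixes $\nabla_n\vartheta$. Eq.~(\ref{mA}) determines $\nabla_n^2h$, and Eq.~(\ref{mB}) gives $n^b\nabla_n^2\xi_b=\nabla_n\vartheta+(\text{known})$. Hence $\nabla_nZ=2\nabla_n\vartheta+(\text{known})$.
\end{enumerate}
Each step uses only tangential differentiation and pointwise linear algebra. The procedure preserves supports and symmetries, and depends continuously on the background.

Solve the master equations with these data. On $\Sigma$, where $C=0$, the normal component of Eq.~(\ref{mA}) reads $n^a\Eq_{ab}=\frac12\nabla_nC_b$. Step 2 then gives $\nabla_nC=0$. Thus $(C,Z)$ has zero Cauchy data, and it vanishes by Eq.~(\ref{prop}). We conclude that $\Eq_{ab}=0$. By uniqueness, every solution in the gauge $C=0$ is recovered from its free data in this way.

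\end{document}
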